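\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tW}{\tilde{\mathscr{W}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Ghom}{\Gamma_{\mathrm{hom}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Mixing times of exponential random graphs]{The mixing time of low-temperature\\ exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Glauber dynamics of a ferromagnetic exponential random graph on $n$ vertices. At low temperature its mixing time is known to lie between $\ee^{cn}$ and $\ee^{Cn^2}$. We close this gap for all parameters outside a null set, and find that both extremes occur. The logarithm of the mixing time is asymptotic either to $\Gamma n^2$, where $\Gamma>0$ is the value of a minimax problem for paths of graphons, or to $\Delta n$, where $\Delta>0$ is an explicit one-dimensional barrier. In the second case the metastable phases decay by nucleation, one vertex at a time. An explicit criterion separates the two cases. We apply it to the edge-triangle model, in which both are realised.
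\end{abstract}

\maketitle

\section{Introduction and main results}
\label{S1}

The problem and its history are described in Section~\ref{S1.1}. Sections~\ref{S1.2}--\ref{S1.4} set up graphons, the model and its dynamics. The theorems are stated in Section~\ref{S1.5} and discussed in Section~\ref{S1.6}.

\subsection{Motivation and background}
\label{S1.1}

An \emph{exponential random graph model} (ERGM) is a Gibbs measure on graphs whose Hamiltonian is a linear combination of subgraph counts. Such models are widely used in network statistics, where they are simulated by resampling one edge at a time. Bhamidi, Bresler and Sly \cite{BBS} analysed this Glauber dynamics in the ferromagnetic case. They proved that it mixes in $\Theta(n^2\log n)$ updates at high temperature, and that it needs $\ee^{\Omega(n)}$ updates at low temperature. Since there are $\binom n2$ spins, the general upper bound is $\ee^{O(n^2)}$.

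Later work has concentrated on mixing \emph{inside} a phase. Bresler, Nagaraj and Nichani \cite{BNN} showed that the dynamics equilibrates quickly from a suitable Erd\H{o}s-R\'enyi initial state. This is used in \cite{MW} to obtain central limit theorems, and a model with a fixed number of edges is treated in \cite{FLW}. To our knowledge, the true order of the low-temperature mixing time has remained open, and no upper bound $\ee^{o(n^2)}$ was known for any low-temperature parameter. The present paper determines the order and the leading constant of its logarithm.

Our starting point is the work of Braunsteins, den Hollander and Mandjes \cite{BHM} on graphs whose edges switch on and off independently. They describe a rare transition as a \emph{path of graphons}, realise such paths by block approximations and tilted switching probabilities, and find the cheapest one by solving a variational problem, whose solution may break the symmetry between the vertices. We apply this idea to the transition out of a metastable phase of the ERGM. For an open set of parameters the symmetric path has a positive cost on scale $n^2$, while a symmetry-breaking path has none. The mixing time is then decided on scale $n$.

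\subsection{Graphs and graphons}
\label{S1.2}

Let $\mathscr W$ be the set of symmetric measurable functions $W\colon[0,1]^2\to[0,1]$, with the cut distance
\[
d_\square(W,W')=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}(W-W')\Big|.
\]
Minimising over measure-preserving relabellings gives $\delta_\square$. Identifying graphons at $\delta_\square$-distance zero gives a compact metric space $\tW$ (see \cite{L}). We identify a number $p\in[0,1]$ with the constant graphon. A graph $x$ on $[n]$ is an element of $\{0,1\}^{E_n}$, with $E_n$ the set of pairs of vertices, and is identified with its empirical graphon. For a simple graph $G$ the homomorphism density
\[
t(G,W)=\int_{[0,1]^{V(G)}}\dd z\prod_{ww'\in E(G)}W(z_w,z_{w'})
\]
is Lipschitz in the cut distance. By H\"older's inequality it is at most $\int W^{|E(G)|}$.

\subsection{Equilibrium of the ERGM}
\label{S1.3}

Fix $s\ge2$ and simple graphs $G_1,\dots,G_s$ without isolated vertices. Here $G_1$ is a single edge, and $G_i$ has $m_i\geq2$ edges for $i\ge2$. Put $m_1=1$, and write $d_w$ for the degree of $w\in V(G_i)$. Fix $\beta_1\in\mathbb R$ and $\beta_2,\dots,\beta_s>0$. The ERGM is the probability measure
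\[
\pi(x)=\mathcal Z_n^{-1}\ee^{\cH(x)},\qquad \cH(x)=n^2H(x),\qquad H(W)=\sum_{i=1}^s\beta_i\,t(G_i,W).
\]
With $I(q)=q\log q+(1-q)\log(1-q)$, define
\[
F(W)=H(W)-\tfrac12\int I(W),\qquad L(p)=F(p)=\sum_{i=1}^s\beta_ip^{m_i}-\tfrac12I(p).
\]
The next result is the large deviation principle of \cite{CV} combined with Varadhan's lemma, as in \cite{CD}.

\begin{theorem}{\bf [Equilibrium large deviations]}
\label{thm:CV}
The function $F$ is upper semi-continuous on $\tW$. For $\mathcal K\subseteq\tW$ closed and $\mathcal O\subseteq\tW$ open,
\[
\limsup_{n\to\infty}\frac1{n^2}\log\sum_{x\in\mathcal K}\ee^{\cH(x)}\le\sup_{\mathcal K}F,\qquad
\liminf_{n\to\infty}\frac1{n^2}\log\sum_{x\in\mathcal O}\ee^{\cH(x)}\ge\sup_{\mathcal O}F.
\]
\end{theorem}

H\"older's inequality gives
\begin{equation}
\label{holder}
F(W)\le\int L(W),
\end{equation}
so $F$ is maximised by a constant \cite{CD}. We fix a global maximiser $p^*\in(0,1)$ of $L$. The local maximisers of $L$ are called \emph{phases}. The model is at \emph{low temperature} when there are at least two phases.

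\subsection{Dynamics for the ERGM}
\label{S1.4}

Attach to each $e\in E_n$ an independent Poisson clock of rate $1$, and to each ring an independent mark $\xi$, uniform on $[0,1]$. Let $\partial_e\cH(x)$ be the increase of $\cH$ when $x_e$ is changed from $0$ to $1$, and let $\sigma(z)=1/(1+\ee^{-z})$, which is the inverse of $I'$. When the clock of $e$ rings, the Glauber dynamics $(X_t)_{t\ge0}$ sets
\[
x_e=1\{\xi\le\sigma(\partial_e\cH(x))\}.
\]
The function $\cH$ is a multilinear polynomial whose coefficients in degree two and higher are non-negative. Hence $\partial_e\cH$ is increasing, and the updates preserve inclusion of graphs. If the threshold $\sigma(\partial_e\cH(x))$ is replaced by a constant $p$, and the initial state is read from independent marks, then we obtain the stationary \emph{dynamic Erd\H{o}s-R\'enyi graph} $Y^p_t$ of \cite{BHM}, driven by the same clocks and marks.

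Let $\tmix$ be the first time at which the law of $X_t$ is within total variation distance $\frac14$ of $\pi$ for every initial graph. Let $\trel$ be the inverse spectral gap. We use the standard bounds \cite{LP}
\begin{equation}
\label{rel}
\trel\log2\le\tmix\le\trel\log(4/\min\pi)\le Cn^2\,\trel.
\end{equation}
Counting single updates instead of time changes these quantities by a polynomial factor only. For a set of graphs $A$, let $\partial A$ consist of the graphs in $A$ that differ in one pair from a graph outside $A$. Suppose that $A,A'$ are disjoint and non-empty. One of them has mass at most $\frac12$, and using its indicator as a test function gives
\begin{equation}
\label{bottle}
\tmix\ge\frac1{2n^2\delta}\qquad\text{whenever}\quad\pi(\partial A)\le\delta\pi(A)\ \text{ and }\ \pi(\partial A')\le\delta\pi(A').
\end{equation}

\subsection{Main theorems}
\label{S1.5}

\subsubsection{Scale $n^2$: paths of graphons}

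Define
\[
\Gamma=\sup_{U\in\tW}\ \inf_{\gamma\colon U\to p^*}\ \sup_{t\in[0,1]}\big[F(U)-F(\gamma_t)\big],
\]
where the infimum runs over continuous paths in $\tW$ from $U$ to $p^*$. The analogous quantity for constant graphons is
\[
\Ghom=\max\{L(r)-L(r')\colon r\in[0,1],\ r'\text{ lies between }r\text{ and }p^*\}.
\]
Note that $\Ghom>0$ at low temperature.

\begin{theorem}{\bf [Variational formula]}
\label{thm:Gamma}
For all parameters,
\[
\lim_{n\to\infty}\frac1{n^2}\log\tmix=\Gamma\le\Ghom.
\]
\end{theorem}

\subsubsection{Scale $n$: a single vertex}

Consider one vertex that is joined to a fraction $q$ of a quasi-random graph with edge density $p$. Its free energy on scale $n$ is
\[
\Psi(p,q)=\sum_{i=1}^s\beta_i\sum_{w\in V(G_i)}q^{d_w}p^{m_i-d_w}-I(q).
\]
We have $\partial_q\Psi(p,q)=a(p,q)-I'(q)$, where
\[
a(p,q)=\sum_{i=1}^s\beta_i\sum_{w\in V(G_i)}d_w\,q^{d_w-1}p^{m_i-d_w}
\]
is non-decreasing in both arguments. Put $a(p)=a(p,p)=2\sum_i\beta_im_ip^{m_i-1}$. Then
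\[
\partial_q\Psi(p,p)=a(p)-I'(p)=2L'(p),\qquad\partial_q^2\Psi(p,p)\le2L''(p).
\]
Both $L$ and $\Psi(p,\cdot)$ have finitely many critical points, because their second derivatives are non-zero rational functions.

For a phase $p$, the \emph{upward barrier} is
\[
\Delta^+(p)=\inf\Big\{\Psi(p,p)-\min_{r\in[p,q]}\Psi(p,r)\colon q>p,\ \Psi(p,q)>\Psi(p,p)\Big\},
\]
with $\inf\emptyset=\infty$. The \emph{downward barrier} $\Delta^-(p)$ is defined in the same way with $q<p$. At low temperature, let
\[
\Delta=\max\Big(\{\Delta^+(p)\colon p<p^*\text{ is a phase}\}\cup\{\Delta^-(p)\colon p>p^*\text{ is a phase}\}\Big).
\]
We call the parameters \emph{generic} when:
\begin{itemize}
\item[(G1)] $L''\ne0$ at every critical point of $L$;
\item[(G2)] for every phase $p$, no local maximiser $q\ne p$ of $\Psi(p,\cdot)$ has $\Psi(p,q)=\Psi(p,p)$.
\end{itemize}
Under (G1) every phase $p$ is a strict local maximiser of $\Psi(p,\cdot)$, so $\Delta\in(0,\infty]$.

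\begin{lemma}{\bf [Genericity]}
\label{lem:generic}
For fixed $\beta_2,\dots,\beta_s$, all but countably many values of $\beta_1$ are generic.
\end{lemma}

\begin{theorem}{\bf [Dichotomy]}
\label{thm:main}
Suppose that the parameters are generic and at low temperature.
\begin{itemize}
\item[(i)] If $\Delta<\infty$, then $\Gamma=0$ and $\tmix=\exp\{(\Delta+o(1))\,n\}$.
\item[(ii)] If $\Delta=\infty$, then $\Gamma>0$ and $\tmix=\exp\{(\Gamma+o(1))\,n^2\}$.
\end{itemize}
\end{theorem}

The weighted arithmetic-geometric mean inequality gives $q^dp^{m-d}\le\frac dmq^m+(1-\frac dm)p^m$. It is strict when $0<d<m$ and $q\ne p$. Summing over the vertices of the graphs $G_i$, we get
\begin{equation}
\label{amgm}
\Psi(p,q)-\Psi(p,p)<2\,[L(q)-L(p)],\qquad q\ne p.
\end{equation}
In particular, $p^*$ is the unique maximiser of $\Psi(p^*,\cdot)$. If $L$ has several global maximisers, then $\Delta=\infty$ for each choice of $p^*$.

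\subsection{Discussion}
\label{S1.6}

Theorem~\ref{thm:main} splits the low-temperature regime of \cite{BBS} in two. A phase always resists a small uniform change of the edge density. However, a single vertex may gain free energy by moving to a very different degree. Such a move takes a time exponential in $n$ only, and each vertex that has moved makes the move easier for the others. In case (i) this mechanism removes every phase except $p^*$, so that the lower bound of \cite{BBS} has the correct order and the mean-field prediction $\ee^{\Ghom n^2}$ fails.

Several ingredients have earlier sources.
\begin{itemize}
\item[$\circ$] Metastable states in which one vertex has an atypical degree were found in \cite{BNN}. For triangles, maximising $\Psi(p,\cdot)$ is a form of the convex-minorant criterion of Lubetzky and Zhao \cite{LZ}.
\item[$\circ$] The constant $\Gamma$ is a graphon version of the critical depth of Holley and Stroock \cite{HS}. The upper bound in Theorem~\ref{thm:Gamma} is a flow argument in the sense of \cite{S}. Our flow is a dynamic Erd\H{o}s-R\'enyi graph with tilted edge probabilities that follows a prescribed graphon path, in the spirit of \cite{BHM}. The theorems of \cite{BHM} concern independent edges and are not needed.
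\item[$\circ$] The upper bound in Theorem~\ref{thm:main}(i) uses the censoring inequality of Peres and Winkler \cite{PW}. Its last step is the contraction argument of \cite{BBS}.
\end{itemize}

For non-generic parameters we prove only Theorem~\ref{thm:Gamma}. We also do not solve the variational problem for $\Gamma$ in general. An explicit solution in part of the edge-triangle model is given in Theorem~\ref{thm:tri}(iii).

\subsection{Outline}

Section~\ref{S2} applies the results to the edge-triangle model. Theorem~\ref{thm:Gamma} is proved in Section~\ref{S3}. The upper and lower bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{S4} and \ref{S5}, and the remaining statements in Section~\ref{S6}.

Throughout, $C$ denotes a constant that depends only on the model, while $c>0$ may also depend on other quantities that are fixed as $n\to\infty$. All estimates are for $n$ large. We repeatedly use McDiarmid's inequality: a function of independent variables, which changes by at most $c_j$ when variable $j$ is changed, deviates from its mean by $u$ or more with probability at most $2\exp(-2u^2/\sum_jc_j^2)$.

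\section{Application: the edge-triangle model}
\label{S2}

Let $s=2$ and let $G_2$ be a triangle. Then
\[
L(p)=\beta_1p+\beta_2p^3-\tfrac12I(p),\qquad\Psi(p,q)=2\beta_1q+3\beta_2pq^2-I(q).
\]
The model is at low temperature precisely when $L'$ has three zeros $p_-<p_0<p_+$, which requires $\beta_2>\frac9{16}$. The phases are $p_-$ and $p_+$. Put $b(p)=2\beta_1+3\beta_2p$.

\begin{theorem}{\bf [Phase diagram]}
\label{thm:tri}
Consider the edge-triangle model at low temperature.
\begin{itemize}
\item[(i)] Suppose that either $p=p_+$ and $b(p)<0$, or $p=p_-<\frac12$ and $b(p)>0$. Then $\Psi(p,\cdot)$ has a unique local minimiser $q_0$ in $(0,1)$, and
\[
\lim_{n\to\infty}\tfrac1n\log\tmix=\Psi(p,p)-\Psi(p,q_0).
\]
\item[(ii)] Suppose that $b(p_+)>0$, and that $p_-\ge\frac12$ or $b(p_-)<0$. Then $\Gamma>0$.
\item[(iii)] Suppose that $p_0$ maximises $\Psi(p_0,\cdot)$, which holds whenever $\beta_2\le\frac23$. Then
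\[
\Gamma=\Ghom=\min\{L(p_-),L(p_+)\}-L(p_0).
\]
\end{itemize}
\end{theorem}

For example, let $\beta\ge3$. For both $(\beta_1,\beta_2)=(-2\beta,\beta)$ and $(\beta_1,\beta_2)=(-\beta,\beta)$ we have $L'(\frac12)<0<L'(\frac{19}{20})$, so the model is at low temperature. In the first case $b<0$ on $[0,1]$, and $\tmix=\ee^{\Theta(n)}$. In the second case $b(p)=\beta(3p-2)$ and $p_-<\frac12<\frac{19}{20}<p_+$, and $\tmix=\ee^{\Theta(n^2)}$. Thus the uniform path is optimal when $\beta_2\le\frac23$, but not throughout the low-temperature regime.

\section{Proof of the variational formula}
\label{S3}

Since $H$ is Lipschitz in the cut distance and $I$ is convex,
\begin{equation}
\label{interp}
F\big((1-t)W+tW'\big)\ge\min\{F(W),F(W')\}-C\,d_\square(W,W'),\qquad t\in[0,1].
\end{equation}

\subsection{Lower bound}

By \eqref{bottle} with $\delta=1$, we may assume that $\Gamma>0$. Let $0<g<g'<\Gamma$. Choose $U$ such that $F$ drops below $F(U)-g'$ on every path from $U$ to $p^*$. The closed set $\mathcal S=\{F\ge F(U)-g\}$ contains $U$ and $p^*$. Let $\mathcal S_1$ be the set of points that can be reached from $U$ by finitely many steps inside $\mathcal S$ of length less than $\eta$, and put $\mathcal S_2=\mathcal S\setminus\mathcal S_1$. If $\eta$ is small, then \eqref{interp} shows that $p^*\in\mathcal S_2$. Moreover, $\delta_\square(\mathcal S_1,\mathcal S_2)\ge\eta$.

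Let $A_j$ be the set of graphs at distance less than $\eta/3$ from $\mathcal S_j$. By Theorem~\ref{thm:CV}, both sets have total weight at least $\exp\{n^2(F(U)-o(1))\}$. Their boundaries lie in the closed set $\{\delta_\square(\cdot,\mathcal S)\ge\eta/4\}$, and so have weight at most $\exp\{n^2(F(U)-g+o(1))\}$. Now \eqref{bottle} gives $\liminf n^{-2}\log\tmix\ge g$.

\subsection{Upper bound}

Fix $\eps>0$. Let $\eta$ be small compared to $\eps$, with $1/\eta\in\mathbb N$ and $p^*\in[\eta,1-\eta]$. The proof has 4 steps.

\step1 Let $\mathscr N$ be the finite set of graphons that are constant on the blocks of the uniform $k\times k$ grid, with values in $\{\eta,2\eta,\dots,1-\eta\}$. By the weak regularity lemma with equitable partitions \cite[Chapter 9]{L}, we can choose $k$ such that every large graph $x$ can be relabelled so that, for some $U\in\mathscr N$,
\begin{equation}
\label{cell}
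d_\square(x,U)\le3\eta,\quad\text{and all block averages of $x-U$ lie in }[-2\eta,2\eta].
\end{equation}
Assign one such relabelling and one such $U$ to each graph. Graphs with the same assignment form a \emph{cell}, and there are at most $|\mathscr N|\,n!$ cells. By symmetry it suffices to describe the construction for a cell whose relabelling is trivial.

\step2 For each $U\in\mathscr N$, choose a path to $p^*$ on which $F\ge F(U)-\Gamma-\eps/2$. Pick finitely many points on it with consecutive distances less than $\eta$. Choose representatives, one after the other, with consecutive $d_\square$-distances less than $\eta$, and truncate their values to $[\eta,1-\eta]$. This gives graphons
\[
U=W_0=W_1,\ W_2,\ \dots,\ W_r=p^*
\]
that do not depend on $n$. By \eqref{interp}, $F\ge F(U)-\Gamma-\eps$ on the line segments between them. By repeating the last graphon we may use the same $r$ for all $U$.

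Let $w_j$ be the average of $W_j$ over the blocks of the $n\times n$ grid, and define $w_t$ for $t\in[0,r]$ by linear interpolation. Since $w_j\to W_j$ in $L^1$,
\begin{equation}
\label{level}
F(w_t)\ge F(U)-\Gamma-2\eps,\qquad t\in[0,r].
\end{equation}
Let $\nu_t$ be the law of the graph with independent edges of probabilities $w_t(e)$.

\step3 Define a process $(Y_t)_{t\in[0,r]}$ with independent edges as follows. During $[j-1,j]$ each pair $e$ is refreshed once, at a uniformly distributed time, and becomes an edge with probability $w_j(e)$. If $Y_0\sim\nu_0$, then $Y_t\sim\nu_t$ for all $t$. Put
\[
\Xi_t(z)=\cH(z)-\log\nu_t(z),
\]
and call $z$ \emph{typical at time $t$} when $\Xi_t(z)\ge n^2(F(w_t)-\eps)$.

Start from a graph $x$ in the cell. For $t\ge1$ we have $Y_t\sim\nu_t$, so that $\EE_x\Xi_t(Y_t)=n^2F(w_t)+O(n)$. For $t\le1$ we have $w_t=w_0$, and the edges of $Y_t$ have means $(1-t)x+tw_0$. By \eqref{cell} and $|I'(U)|\le\log(1/\eta)$,
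\[
\big|\EE_x\Xi_t(Y_t)-n^2F(w_0)\big|\le C\eta\log(1/\eta)\,n^2\le\tfrac12\eps n^2,\qquad t\le1.
\]
In particular, for $t=0$,
\begin{equation}
\label{start}
\ee^{\cH(x)}\le\ee^{n^2(F(U)+\eps)}\,\nu_0(x).
\end{equation}
Changing one pair changes $\Xi_t$ by a bounded amount. Hence, given that $e$ is refreshed at time $t$, the graph $Y_{t-}$ is typical with probability at least $1-\ee^{-cn^2}$. There are at most $rn^2$ refreshments. So the event $\mathcal G$ that all of them occur at typical graphs has $\PP_x(\mathcal G)\ge\frac34$.

\step4 Let $\phi$ be a function on graphs, and let $\nabla_e\phi(z)$ be its change when $e$ is flipped. In every cell the final graph $Y_r$ has independent edges of probability $p^*$. We can therefore couple the processes started from any two graphs so that they end in the same graph. With probability at least $\frac12$, the event $\mathcal G$ holds for both. Together with the Cauchy-Schwarz inequality, this gives
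\begin{align*}
\mathrm{Var}_\pi\phi&\le4\sum_x\pi(x)\,\EE_x\big[1_{\mathcal G}(\phi(Y_0)-\phi(Y_r))^2\big]\\
&\le4rn^2\sum_x\pi(x)\,\EE_x\sum_{(t,e)}1\{Y_{t-}\text{ typical}\}\,(\nabla_e\phi(Y_{t-}))^2,
\end{align*}
where $(t,e)$ runs over the refreshments. In each cell we use \eqref{start} to replace the initial law by $\nu_0$. Given a refreshment $(t,e)$, the law of $Y_{t-}$ is then at most $\eta^{-1}\nu_t$. For $z$ typical at time $t$, \eqref{level} gives
\[
\mathcal Z_n^{-1}\ee^{n^2(F(U)+\eps)}\,\nu_t(z)\le\ee^{n^2(\Gamma+4\eps)}\,\pi(z).
\]
Summing over the cells, we arrive at
\[
\mathrm{Var}_\pi\phi\le4r^2n^2\eta^{-1}|\mathscr N|\,n!\ \ee^{n^2(\Gamma+4\eps)}\sum_{z,e}\pi(z)(\nabla_e\phi(z))^2.
\]
The flip rates are bounded away from zero, so the last sum is at most a constant times the Dirichlet form. By \eqref{rel}, $\limsup n^{-2}\log\tmix\le\Gamma+4\eps$.

\subsection{Comparison with the uniform path}

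A product of non-negative numbers is a supermodular function of its factors. Hence
\[
F(U\vee V)+F(U\wedge V)\ge F(U)+F(V).
\]
Given $U$, first follow the path $U\vee t$ as $t$ increases from $0$ to $p^*$. By \eqref{holder},
\[
F(U\vee t)\ge F(U)+L(t)-\max_{[0,t]}L\ge F(U)-\Ghom,
\]
and the endpoint $V=U\vee p^*$ satisfies $F(V)\ge F(U)$. Next follow $V\wedge t$ as $t$ decreases from $1$ to $p^*$. In the same way,
\[
F(V\wedge t)\ge F(V)+L(t)-\max_{[t,1]}L\ge F(U)-\Ghom.
\]
The path ends at $p^*$. Thus $\Gamma\le\Ghom$, and Theorem~\ref{thm:Gamma} is proved. \qed

\section{Proof of the dichotomy: upper bound}
\label{S4}

In this section we assume (G1) and $\Delta<\infty$, and fix $D>\Delta$. We show that $\tmix\le\ee^{(D+o(1))n}$. The \emph{row} of a vertex $v$ is the vector $f=(x_{uv})_{u\ne v}$, and $|f|$ is its number of ones. The plan is to update the rows one at a time, keeping the graph above a dynamic Erd\H{o}s-R\'enyi graph whose density rises with each sweep.

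\subsection{Local fields}

Each map $V(G_i)\to[n]$ that does not collapse an edge contributes a monomial with coefficient $\beta_in^{2-|V(G_i)|}$ to $\cH$. Counting the maps whose image contains two given pairs $e\ne e'$, we get
\begin{equation}
\label{second}
0\le\partial_e\partial_{e'}\cH\le\begin{cases}C/n,&e\cap e'\ne\emptyset,\\ C/n^2,&e\cap e'=\emptyset.\end{cases}
\end{equation}
Put $S_e=\sum_{e'\ne e}\partial_e\partial_{e'}\cH$. For the same reason, flipping $e'$ changes $S_e$ by at most the right-hand side of \eqref{second}, with a larger $C$.

Fix a vertex $v$ and write a graph as $(y,f)$, where $f$ is the row of $v$ and $y$ is the graph on the other vertices. Given $p$, $\eps$ and $y$, call $u$ \emph{exceptional for $f$} when
\[
|\partial_{uv}\cH(y,f)-a(p,|f|/n)|>\eps/2.
\]

\begin{lemma}
\label{lem:fields}
Fix $p\in[0,1]$ and $\eps>0$. Let $y$ and $Y$ be Erd\H{o}s-R\'enyi graphs of density $p$ on $[n]\setminus\{v\}$ and $[n]$, respectively. Each of the following holds with probability at least $1-\ee^{-cn}$.
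\begin{itemize}
\item[(a)] For a given row $f$, no vertex is exceptional.
\item[(b)] For all rows $f$ simultaneously, at most $n^{3/4}$ vertices are exceptional.
\item[(c)] For all $e$, $|\partial_e\cH(Y)-a(p)|\le\eps$ and $|S_e(Y)-a'(p)|\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Non-injective maps contribute $O(1/n)$ to $\partial_{uv}\cH$. An injective map that uses $uv$ sends some $w\in V(G_i)$ to $v$, and one of its $d_w$ neighbours to $u$. Of the remaining edges, $d_w-1$ are mapped into the row and $m_i-d_w$ into $y$. Hence
\[
\EE\,\partial_{uv}\cH(y,f)=a(p,|f|/n)+O(1/n).
\]
Similarly, $\EE\,\partial_e\cH(Y)$ is a polynomial in $p$ whose coefficients are within $O(1/n)$ of those of $a(p)$, and its derivative is $\EE S_e(Y)$. For each of these quantities the squared influences of the pairs sum to $O(1/n)$. McDiarmid's inequality and a union bound give (a) and (c).

For (b), fix $f$ and a set of vertices $B$. By \eqref{second}, each pair of $y$ changes $\sum_{u\in B}\partial_{uv}\cH(y,f)$ by $O(1/n)$. This sum therefore deviates from its mean by $\eps n^{3/4}/8$ or more with probability at most $\ee^{-cn^{3/2}}$. Take a union bound over the at most $4^n$ choices of $(f,B)$. If more than $n^{3/4}$ vertices were exceptional for some $f$, then half of them would deviate in the same direction, and would form a set $B$ violating this bound.
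\end{proof}

\subsection{Updating one row}

Say that $q\in(0,1)$ is \emph{accessible from} $p\in[0,1)$ when
\begin{itemize}
\item[(A1)] $\partial_q\Psi(p,q)>0$;
\item[(A2)] $\Psi(p,r)<\Psi(p,q)$ for all $r<q$;
\item[(A3)] $\Psi(p,r)-\Psi(p,r')<D$ for all $r\le r'\le q$.
\end{itemize}
Taken together, these conditions persist under small changes of $p$ and $q$. Since $a$ is non-decreasing in its first argument, they also persist when $p$ is increased.

\begin{lemma}
\label{lem:row}
Let $q$ be accessible from $p$, and let $y$ be an Erd\H{o}s-R\'enyi graph of density $p$ on $[n]\setminus\{v\}$. Start from $(y,0)$ and, with clocks and marks independent of $y$, update only the row of $v$ for a time $\theta=\ee^{Dn}$. Then, with probability $1-O(n^{-5})$, every pair $uv$ has been updated, and is an edge at time $\theta$ if its last mark is at most $q$.
\end{lemma}

\begin{proof}
Choose $q_1>q$ close to $q$ and $\eps>0$ small, such that $\Psi_\eps(r)=\Psi(p,r)-\eps r$ has a positive derivative on $[q,q_1]$ and satisfies (A2) and (A3) with $q_1$ in place of $q$. In particular,
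\begin{equation}
\label{push}
\sigma(a(p,q)-\eps)>q.
\end{equation}
Let $f_t$ be the row at time $t$. Call $[\theta-\log^2n,\theta]$ the \emph{final window}. The proof has 3 steps.

\step1 Define a second row $g_t$, with $g_0=0$, using the same clocks and marks. At an update, a coordinate is set to $1$ when the mark is at most $\sigma(a(p,k/n)-\eps)$, where $k$ is the number of ones among the other coordinates. This process is independent of $y$. The number $|g_t|$ is a birth-death chain with reversible weights
\[
\rho_k=\binom{n-1}k\exp\sum_{j<k}\big[a(p,j/n)-\eps\big]=\exp\{n\Psi_\eps(k/n)+O(\log n)\}.
\]
It stochastically dominates the chain in which births at $K=\lfloor q_1n\rfloor$ are suppressed. For any function $\phi$,
\[
\sum_{k\le K}\rho_k(\phi_k-\phi_K)^2\le K^2\Big(\max_{k\le j\le K}\frac{\rho_k}{\rho_j}\Big)\sum_{j<K}\rho_j(\phi_{j+1}-\phi_j)^2.
\]
The birth rates below $K$ are bounded away from zero. By (A3), the truncated chain therefore has relaxation time at most $\ee^{D'n}$ for some $D'<D$. At all times $t\ge\theta/2$ its law is within $\ee^{-n}$ of its equilibrium. By (A2), the equilibrium is exponentially concentrated near $q_1n$. Hence
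\[
\PP(|g_t|\le qn+2)\le\ee^{-cn},\qquad t\ge\theta/2.
\]
The total jump rate is at most $n$. It follows that $|g_t|\ge qn+1$ throughout the final window, except with exponentially small probability.

\step2 Let $N_t$ be the number of \emph{discrepancies}, i.e., coordinates where $g_t=1$ and $f_t=0$. Choose $\delta>0$ with $C\delta\le\eps/2$, where $C$ is the constant in \eqref{second}. If $N_t\le\delta n$ and $u$ is not exceptional for $g_t$, then
\[
\partial_{uv}\cH(y,f_t)\ge\partial_{uv}\cH(y,g_t)-C\delta\ge a(p,|g_t|/n)-\eps.
\]
An update at $u$ then leaves no discrepancy at $u$.

Suppose that $y$ satisfies Lemma~\ref{lem:fields}(b). As long as $N_t\le\delta n$, the process $N_t$ increases at rate at most $n^{3/4}$ and decreases at rate at least $N_t-n^{3/4}$. Put $\lambda=n^{1/8}$. The drift of $\lambda^{N_t}$ is non-positive when $\delta n/2\le N_t\le\delta n$, and is at most $n\lambda^{\delta n/2+1}$ when $N_t<\delta n/2$. By optional stopping,
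\[
\PP\Big(\max_{t\le\theta}N_t>\delta n\,\Big|\,y\Big)\le\big(1+\theta n\lambda^{\delta n/2+1}\big)\lambda^{-\delta n}\le\ee^{-n}.
\]

\step3 In the final window, $g_t$ visits at most $1+n\log^2n$ states on average. These states are independent of $y$. By Lemma~\ref{lem:fields}(a), except with exponentially small probability, no vertex is exceptional for any of them. Also, every coordinate is updated in the final window, except with probability at most $n\ee^{-\log^2n}$.

Assume that all these events hold, and consider the last update of a coordinate. If its mark is at most $q$, then the coordinate of $g$ is set to $1$, by Step 1 and \eqref{push}. By Step 2, so is the coordinate of $f$.
\end{proof}

\subsection{Sweeping through the vertices}

Let $\mathcal R$ be the set of endpoints of finite sequences $0=r_0<r_1<\dots<r_\ell$ in which each term is accessible from the previous one.

\begin{lemma}
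\label{lem:reach}
$\sup\mathcal R\ge p^*$.
\end{lemma}

\begin{proof}
Put $\bar p=\sup\mathcal R$ and $\psi=\Psi(\bar p,\cdot)$. Every small $q>0$ is accessible from $0$, so $\bar p>0$. Suppose that $\bar p<p^*$. It suffices to find $q>\bar p$ that is accessible from $\bar p$. Indeed, such a $q$ is also accessible from the elements of $\mathcal R$ close to $\bar p$, which contradicts the definition of $\bar p$.

Every $r\in\mathcal R\setminus\{0\}$ is accessible from a smaller number, and hence from both $r$ and $\bar p$. In particular, $L'(r)>0$ and $\psi'(r)>0$. Since $\psi$ has finitely many critical points, it is strictly increasing on an interval $[r,\bar p]$ with $r\in\mathcal R\setminus\{0\}$ (the interval may be a single point if $\bar p\in\mathcal R$). It follows that (A2) and (A3) hold with $p=q=\bar p$. Moreover, $\psi'(\bar p)=2L'(\bar p)\ge0$.

If $L'(\bar p)>0$, then every $q$ slightly above $\bar p$ is accessible from $\bar p$.

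If $L'(\bar p)=0$, then $L'>0$ at points that approach $\bar p$ from the left. By (G1), $\bar p$ is a phase, and so $\Delta^+(\bar p)<D$. Choose $q'>\bar p$ with
\[
\psi(q')>\psi(\bar p),\qquad\psi(\bar p)-\min_{[\bar p,q']}\psi<D.
\]
Take $\eps>0$ small, such that $\psi(\bar p)+\eps$ is not a critical value of $\psi$. The first point $q>\bar p$ at which $\psi$ reaches this value satisfies (A1)--(A3).
\end{proof}

Let $X_t^-$ and $X_t^+$ be the dynamics started from the empty and the complete graph. We use the following result \cite[Theorem 1.1]{PW}. In a monotone spin system started from its minimal configuration, the law after a fixed sequence of heat-bath updates stochastically dominates the law after any subsequence of it. The reverse holds for the maximal configuration. By conditioning on the clocks, we may apply this to the removal of all rings outside a deterministic schedule.

Fix $p_1<p^*<p_2$. By Lemma~\ref{lem:reach}, there is a sequence as above with $r_\ell\ge p_1$. Our schedule consists of $\ell$ sweeps. In each sweep, for $v=1,\dots,n$ in turn, we keep only the rings in the row of $v$ for a time $\theta$. Let $\hat X_t$ be the resulting process started from the empty graph, and let $Y_t^p$ follow the same schedule. At deterministic times, $Y_t^p$ is still an Erd\H{o}s-R\'enyi graph.

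Suppose that $\hat X\ge Y^{r_{j-1}}$ at the start of the turn of $v$ in sweep $j$. By monotonicity, the row of $v$ dominates the row in Lemma~\ref{lem:row}, where $y$ is the restriction of $Y^{r_{j-1}}$ to $[n]\setminus\{v\}$. Outside an event of probability $O(n^{-5})$, at the end of the turn we therefore have $\hat X\ge Y^{r_j}\ge Y^{r_{j-1}}$ on this row. The other pairs have not changed. By induction, $\hat X\ge Y^{r_j}$ at the end of sweep $j$, with probability $1-O(n^{-4})$.

Combining this with the censoring inequality, we get
\begin{equation}
\label{below}
\EE\,\phi(X^-_{t_1})\ge\EE\,\phi(Y_0^{p_1})-O(n^{-4})\|\phi\|_\infty
\end{equation}
for every increasing function $\phi$, where $t_1=\ell n\theta$.

The argument has used only the monotonicity of the updates and of $a$, the bounds \eqref{second}, and the two-sided estimates in Lemma~\ref{lem:fields}. These properties are preserved when edges and non-edges are interchanged. The interchange replaces $a(p,q)$ by $-a(1-p,1-q)$ and swaps $\Delta^+$ and $\Delta^-$. Hence also
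\begin{equation}
\label{above}
\EE\,\phi(X^+_{t_1})\le\EE\,\phi(Y_0^{p_2})+O(n^{-4})\|\phi\|_\infty.
\end{equation}
We may take the same $t_1=O(n\theta)$ in both bounds, because the shorter schedule can be extended by a period without updates.

\subsection{Coalescence}

By (G1) we have $L''(p^*)<0$, which is the same as $\sigma'(a(p^*))\,a'(p^*)<1$. Choose $p_1,p_2$ close to $p^*$ and $\eps>0$ small, such that
\[
\sigma(a(p_1)-\eps)>p_1,\qquad\sigma(a(p_2)+\eps)<p_2,\qquad
\kappa:=(a'(p_2)+\eps)\max_{[a(p_1)-\eps,\,a(p_2)+\eps]}\sigma'<1.
\]
Run the full dynamics $X^1_t,X^2_t$ from $Y_0^{p_1},Y_0^{p_2}$, with common clocks and marks. Let $\tau$ be the first time at which Lemma~\ref{lem:fields}(c) fails for $Y_t^{p_1}$ or $Y_t^{p_2}$. These two processes are stationary and jump at rate at most $n^2$. Thus $\PP(\tau\le T)\le\ee^{-cn}$ for $T=\log^2n$. Induction over the updates shows that
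\[
Y_t^{p_1}\le X_t^1\le X_t^2\le Y_t^{p_2},\qquad t\le\tau.
\]

Let $R_t=|X_t^2|-|X_t^1|$, where $|x|$ is the number of edges. Second derivatives of $\cH$ are increasing functions of the graph. Before time $\tau$ we therefore have
\[
\sum_e\big[\partial_e\cH(X_t^2)-\partial_e\cH(X_t^1)\big]\le\sum_{e'\in X_t^2\setminus X_t^1}S_{e'}(Y_t^{p_2})\le(a'(p_2)+\eps)R_t.
\]
Consequently, the drift of $R_t$ satisfies
\[
-R_t+\sum_e\big[\sigma(\partial_e\cH(X_t^2))-\sigma(\partial_e\cH(X_t^1))\big]\le-(1-\kappa)R_t.
\]
It follows that $\EE R_T\le n^2\big(\ee^{-(1-\kappa)T}+\PP(\tau\le T)\big)=o(1)$.

Apply \eqref{below} and \eqref{above} to the increasing function $\phi(x)=\EE_x|X_T|\le n^2$. With common clocks and marks,
\[
\PP(X^+_{t_1+T}\ne X^-_{t_1+T})\le\EE|X^+_{t_1+T}|-\EE|X^-_{t_1+T}|\le\EE R_T+O(n^{-2})=o(1).
\]
Every other trajectory lies between $X^-$ and $X^+$. Hence $\tmix\le t_1+T=\ee^{(D+o(1))n}$. Letting $D\downarrow\Delta$ proves the upper bound in Theorem~\ref{thm:main}(i). \qed

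\section{Proof of the dichotomy: lower bound}
\label{S5}

Assume that the parameters are generic, and let $p$ be a phase. We first choose $q_0>p$ such that
\begin{equation}
\label{well}
\Psi(p,q)<\Psi(p,p)\quad\text{for all }q\in(p,q_0].
\end{equation}
If $\Delta^+(p)=\infty$, then by (G2) we can take $q_0=1$. Otherwise, let $q_1>p$ be the first point where $\Psi(p,\cdot)$ returns to the level $\Psi(p,p)$, and let $q_0$ minimise $\Psi(p,\cdot)$ on $[p,q_1]$. By (G2), the level is crossed at $q_1$. Hence in this case
\begin{equation}
\label{saddle}
\Psi(p,p)-\Psi(p,q_0)=\Delta^+(p),\qquad a(p,q_0)=I'(q_0).
\end{equation}
Define
\[
\Lambda(W)=\sup_{S,T\subseteq[0,1]}\int_{S\times T}(W-p),\qquad
\mathcal K=\Big\{W\colon\Lambda(W)\le\eps,\ \int_0^1W(z,z')\,\dd z'\le q_0\text{ for a.e.\ }z\Big\}.
\]
The function $\Lambda$ is continuous on $\tW$. The set $\mathcal K$ is closed in $\tW$, and is preserved when a graphon is decreased. Let $A^+(p)$ be the set of graphs in $\mathcal K$.

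\begin{proposition}
\label{prop:bottle}
For $\eps>0$ sufficiently small, $A=A^+(p)$ satisfies
\[
\frac{\pi(\partial A)}{\pi(A)}\le\begin{cases}\exp\{-n(\Delta^+(p)-C\eps)+O(\log n)\},&\Delta^+(p)<\infty,\\ \ee^{-cn^2},&\Delta^+(p)=\infty.\end{cases}
\]
\end{proposition}

\subsection{The energy of a row}

For $f\colon[0,1]\to[0,1]$, put
\[
h_W(f)=\sum_{i=1}^s\beta_i\sum_{w\in V(G_i)}\int\dd z\prod_{w'\sim w}f(z_{w'})\prod_{w'w''\in E(G_i-w)}W(z_{w'},z_{w''}),
\]
and $\psi_W(f)=h_W(f)-\int I(f)$. For the constant graphon $p$ we have $h_p(f)=\Theta(\int f)$, where $\Theta(q)=\int_0^qa(p,r)\,\dd r=\Psi(p,q)+I(q)$ is convex.

\begin{lemma}
\label{lem:count}
If $\Lambda(W)\le\eps$ and $f'\le f$, then $h_W(f)-h_W(f')\le h_p(f)-h_p(f')+C\eps$.
\end{lemma}

\begin{proof}
The terms with $i=1$ agree on both sides. For $i\ge2$, telescope $\prod f(z_{w'})-\prod f'(z_{w'})$ into a sum of products of $[0,1]$-valued functions of one variable. In each resulting integral, replace the factors $W$ by $p$, one at a time. When all variables except the two endpoints of the current edge are fixed, the rest of the integrand is a product $\phi(z)\phi'(z')$ of $[0,1]$-valued functions. Since $\int\phi(z)\phi'(z')(W(z,z')-p)\le\Lambda(W)$, each replacement decreases the integral by at most $\eps$.
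\end{proof}

\subsection{Stability of a phase under a degree constraint}

\begin{lemma}
\label{lem:stable}
For $\eps>0$ sufficiently small, every maximiser $W$ of $F$ on $\mathcal K$ satisfies $W\le p$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $\eta>0$ small. The proof has 3 steps.

\step1 We claim that there is $c(\eta)>0$ such that
\begin{equation}
\label{gain}
\psi_p(f)-\psi_p(f\wedge p)\le-c(\eta)\qquad\text{whenever }\int f\le q_0\ \text{ and }\int(f-p)_+\ge\eta.
\end{equation}
Put $f_1=f\wedge q_0$. If $q_0=1$, then $f_1=f$. Otherwise, convexity of $\Theta$ and $I$, together with \eqref{saddle}, gives
\[
\psi_p(f)-\psi_p(f_1)\le\big[a(p,q_0)-I'(q_0)\big]\int(f-f_1)=0.
\]
Next put $\bar r=\int(f_1\vee p)$. We have $\int f_1-\int(f\wedge p)=\bar r-p$ and $\int(f\wedge p)\le p$. Pointwise, $I(f_1)-I(f\wedge p)=I(f_1\vee p)-I(p)$. Convexity of $\Theta$ and Jensen's inequality now give
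\[
\psi_p(f_1)-\psi_p(f\wedge p)\le\Theta(\bar r)-\Theta(p)-I(\bar r)+I(p)=\Psi(p,\bar r)-\Psi(p,p).
\]
Since $(f_1-p)_+\ge(q_0-p)(f-p)_+$, we have $p+(q_0-p)\eta\le\bar r\le q_0$. So \eqref{gain} follows from \eqref{well}.

\step2 Choose $\eps$ such that $C\eps<c(\eta)$, with $C$ as in Lemma~\ref{lem:count}. Write $f_z=W(z,\cdot)$. We show that
\begin{equation}
\label{rows}
\int(f_z-p)_+\le\eta\quad\text{for a.e.\ }z.
\end{equation}
If not, then there are sets $B$ of arbitrarily small measure $\delta>0$ on which \eqref{rows} fails. Replace $W(z,z')$ by $W(z,z')\wedge p$ whenever $z\in B$ or $z'\in B$. The new graphon $W'$ lies in $\mathcal K$. Terms with two variables in $B$ contribute $O(\delta^2)$, so
\[
F(W)-F(W')=\int_B\dd z\,\big[\psi_W(f_z)-\psi_W(f_z\wedge p)\big]+O(\delta^2)\le(C\eps-c(\eta))\,\delta+O(\delta^2).
\]
This is negative for small $\delta$, contradicting maximality.

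\step3 The derivative of $F$ in a direction $V$ is $\frac12\int(\nabla H-I'(W))V$. Here $\nabla H(z,z')$ is the sum, over $i$ and over ordered pairs $(w,w')$ of adjacent vertices of $G_i$, of $\beta_i$ times the density in $W$ of $G_i$ with the edge $ww'$ removed and with $z_w=z$, $z_{w'}=z'$ held fixed. Since $W$ can be decreased inside $\mathcal K$, maximality implies that
\[
I'(W)\le\nabla H\quad\text{a.e.}
\]
Every edge of $G_i$ other than $ww'$ has an endpoint that is integrated over. By \eqref{rows}, it follows that $\nabla H\le a(p)+C\eta=I'(p)+C\eta$. Since $I''\ge4$, the essential supremum $M$ of $W$ satisfies $M\le p+C\eta$.

We also have $\nabla H\le a(M)$. Hence $I'(M)\le a(M)$, which says that $L'(M)\ge0$. But $L'<0$ on $(p,p+C\eta]$ when $\eta$ is small. Therefore $M\le p$.
\end{proof}

\subsection{The bottleneck}

\begin{proof}[Proof of Proposition~\ref{prop:bottle}]
The set $A$ can be left only by adding an edge. A graph in $\partial A$ therefore has $\Lambda(x)\ge\eps/2$, or has a vertex of degree $K=\lfloor q_0n\rfloor$. The second possibility does not arise when $q_0=1$.

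\step1 By Lemma~\ref{lem:stable} and \eqref{holder}, $\max_{\mathcal K}F=L(r)$ for some $r\in(0,p]$. With probability tending to one, an Erd\H{o}s-R\'enyi graph $x$ of density $r$ lies in $A$, and $\cH(x)$ minus the logarithm of the probability of $x$ equals $n^2(L(r)+o(1))$. So $A$ has total weight at least $\exp\{n^2(L(r)-o(1))\}$.

On the compact set $\mathcal K\cap\{\Lambda\ge\eps/2\}$, the supremum of $F$ is attained if the set is non-empty. By Lemma~\ref{lem:stable}, it is strictly smaller than $L(r)$. Theorem~\ref{thm:CV} now gives
\[
\pi\big(A\cap\{\Lambda\ge\eps/2\}\big)\le\ee^{-cn^2}\,\pi(A).
\]

\step2 Suppose that $q_0<1$. Fix $v$ and put $K'=\lfloor pn\rfloor$. Let $x\in A$ have row $f$ at $v$, with $|f|=K$. Let $x'$ arise by deleting edges at $v$, so that its row $f'$ has $|f'|=K'$. Then $x'\in A$. Maps that send two or more vertices to $v$ contribute $O(1)$ to $\cH$. Viewing rows as step functions and using Lemma~\ref{lem:count}, we get
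\[
\cH(x)-\cH(x')=n\big[h_x(f)-h_x(f')\big]+O(1)\le n\big[\Theta(q_0)-\Theta(p)+C\eps\big]+O(1).
\]
Each $x$ gives rise to $\binom K{K'}$ graphs $x'$. Each $x'$ arises from at most $\binom{n-1-K'}{K-K'}$ graphs $x$. The ratio of the second number to the first is
\[
\binom{n-1}K\Big/\binom{n-1}{K'}=\exp\{n[I(p)-I(q_0)]+O(\log n)\}.
\]
Double counting yields
\[
\pi(x\in A\colon\deg_xv=K)\le\pi(A)\exp\big\{n[\Psi(p,q_0)-\Psi(p,p)+C\eps]+O(\log n)\big\}.
\]
Sum over $v$ and use \eqref{saddle}.
\end{proof}

There is a mirror image of Proposition~\ref{prop:bottle}, with $\Delta^-(p)$ in place of $\Delta^+(p)$. Choose $q_0<p$, replace $W-p$ by $p-W$ in the definition of $\Lambda$, and require all degrees to be at least $q_0$. This defines a set $A^-(p)$ that is preserved when edges are added. The proof of Lemma~\ref{lem:count} now gives
\[
h_W(f)-h_W(f')\ge h_p(f)-h_p(f')-C\eps,\qquad f'\le f.
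\]
The other steps carry over after interchanging $\wedge$ and $\vee$, suprema and infima of $W$, and deletion and addition of edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Delta=\Delta^+(p)$ for a phase $p<p^*$. The case $\Delta=\Delta^-(p)$ with $p>p^*$ is symmetric. By \eqref{amgm}, $\Delta^-(p^*)=\infty$. Graphs in $A^+(p)$ have edge density at most $p+\eps$, and graphs in $A^-(p^*)$ have edge density at least $p^*-\eps$. The two sets are therefore disjoint for small $\eps$, and we can apply \eqref{bottle}.

If $\Delta<\infty$, then we get $\liminf n^{-1}\log\tmix\ge\Delta-C\eps$. Letting $\eps\downarrow0$ matches the upper bound of Section~\ref{S4}, and $\Gamma=0$ follows from Theorem~\ref{thm:Gamma}. If $\Delta=\infty$, then we get $\tmix\ge\ee^{cn^2}$, and Theorem~\ref{thm:Gamma} gives (ii).
\end{proof}

\section{Proofs: genericity and the application}
\label{S6}

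\begin{proof}[Proof of Lemma~\ref{lem:generic}]
The function $L''$ does not depend on $\beta_1$ and has finitely many zeros. Each $p$ is a critical point of $L$ for exactly one value $\beta_1=\beta_1(p)$. Hence (G1) fails for finitely many $\beta_1$ only.

On each of the finitely many intervals where $L''<0$, the function $\beta_1(p)$ has derivative $-L''(p)>0$. With $\beta_1=\beta_1(p)$, put
\[
Q(p,q)=\Psi(p,q)-\Psi(p,p)=\int_p^q\big[a(p,r)-I'(r)\big]\,\dd r.
\]
The integrand vanishes at $r=p$ and has a positive derivative with respect to $p$. So $\partial_pQ$ has the sign of $q-p$. For a closed interval $J$ with rational endpoints, $\max_{q\in J}Q(p,q)$ is therefore strictly monotone in $p$ on each interval where $L''<0$ and $p\notin J$. It thus vanishes for finitely many such $p$. If (G1) holds and (G2) fails, then it vanishes for some $J$ and some phase $p\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
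The zeros of $L''$ solve $12\beta_2p^2(1-p)=1$. There are at most two of them, one on each side of $\frac23$. By Rolle's theorem they lie in $(p_-,p_0)$ and $(p_0,p_+)$. Hence (G1) holds and $p_+>\frac23$.

The function $\Psi(p,\cdot)$ is strictly concave outside a possibly empty interval centred at $\frac12$, on which it is strictly convex. So it has either one local maximiser, or two that lie on opposite sides of $\frac12$ with one local minimiser between them. Moreover,
\begin{equation}
\label{mirror}
\Psi(p,1-q)-\Psi(p,q)=(1-2q)\,b(p).
\end{equation}
Consider a phase $p\ne\frac12$ with $b(p)\ne0$. By \eqref{mirror}, it is the unique global maximiser of $\Psi(p,\cdot)$ if $(2p-1)b(p)>0$. If $(2p-1)b(p)<0$, then there is a strictly higher local maximum on the other side of $\frac12$.

For $q<p_-$ we have $\partial_q\Psi(p_-,q)\ge2L'(q)>0$. Hence, if $p_-\ge\frac12$, then $p_-$ is the only local maximiser of $\Psi(p_-,\cdot)$.

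\medskip\noindent
(i) Since $b$ is increasing, it does not vanish at either phase, and so (G2) holds. The phase $p$ does not maximise $\Psi(p,\cdot)$. By \eqref{amgm}, the other phase is $p^*$. Therefore $\Delta=\Psi(p,p)-\Psi(p,q_0)$, and Theorem~\ref{thm:main}(i) applies.

\medskip\noindent
(ii) Each phase $p$ is the unique global maximiser of $\Psi(p,\cdot)$. So (G2) holds, $\Delta=\infty$, and Theorem~\ref{thm:main}(ii) applies.

\medskip\noindent
(iii) If $\beta_2\le\frac23$, then $\partial_q^2\Psi\le6\beta_2-4\le0$, and the critical point $p_0$ maximises $\Psi(p_0,\cdot)$. For the main claim we follow the argument of \cite{LZ}. Every path between $p_-$ and $p_+$ contains a graphon $W$ with $t(G_2,W)=p_0^3$. Since $t(G_2,W)\le(\int W^2)^{3/2}$, we have $\int W^2\ge p_0^2$. Integrating the inequality $\Psi(p_0,W)\le\Psi(p_0,p_0)$ gives
\[
2\beta_1\int W-\int I(W)\le2\beta_1p_0-I(p_0)+3\beta_2p_0\Big(p_0^2-\int W^2\Big)\le2\beta_1p_0-I(p_0).
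\]
Thus $F(W)\le L(p_0)$. Taking for $U$ the phase other than $p^*$, we obtain
\[
\Gamma\ge\min\{L(p_-),L(p_+)\}-L(p_0)=\Ghom.
\]
The reverse inequality is part of Theorem~\ref{thm:Gamma}.
\end{proof}

\end{document}
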